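\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ep}{\epsilon}
\newcommand{\bc}{{\bf c}}

\begin{document}

\title{Exact critical behavior of the transport coefficients of the boson Uehling-Uhlenbeck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the thermal conductivity and shear viscosity of a Bose gas with contact interactions behave as $t=T/T_C-1$ decreases to zero, where $T_C$ is the condensation temperature. We use the full linearized Uehling-Uhlenbeck collision operator, with no polynomial or spectral truncation. Both coefficients have finite limits. The dimensionless thermal conductivity approaches its limit as $-A_\kappa t\ln(1/t)+O(t)$, and we obtain $A_\kappa\approx1.902$ in closed form. The conductivity therefore rises toward $T_C$ with infinite slope and has a minimum above $T_C$. This accounts for the rise found numerically by Gust and Reichl. The logarithm is absent from every finite order of the Sonine expansion. The viscosity has a finite, strictly positive slope at $T_C$.
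\end{abstract}

\maketitle

\section{Introduction}

Heat and momentum transport in a dilute degenerate gas are governed by the Uehling-Uhlenbeck (U-U) equation \cite{UU}. Its transport coefficients are matrix elements of the inverse of the linearized collision operator. At the condensation temperature $T_C$ of a Bose gas, the occupation numbers in this operator diverge at zero momentum, and the inversion becomes a singular problem.

The operator has been inverted approximately in two ways. Uehling \cite{UU} and Nikuni and Griffin \cite{NG} used the lowest polynomial approximation of the Chapman-Enskog method. Gust and Reichl \cite{GR} expressed the coefficients through the spectrum of the operator and evaluated them numerically, replacing all spectral values above a threshold by that threshold. They found that the dimensionless thermal conductivity has a minimum near $1.5\,T_C$ and then rises sharply toward $T_C$, and they left the rise unexplained. Neither method determines the form of the singularity at $T_C$, and we know of no earlier determination of it.

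At low energies the U-U equation reduces to the kinetic equation of wave turbulence. Escobedo and Valle \cite{EV} applied the Mellin method \cite{ZLF} to its linearization at zero chemical potential. Escobedo and Menegaki \cite{EM} recently proved a spectral gap at nonzero chemical potential. Both results concern isotropic perturbations, which carry no heat current or shear stress. Transport near $T_C$ has also been studied in Ginzburg-Landau theory \cite{GL}, which is a different model.

We solve the problem for the full U-U operator. Let $m$ be the particle mass, $a_s$ the scattering length, $\kappa$ the thermal conductivity and $\eta$ the shear viscosity. Define
\begin{equation}
\tilde\kappa=\frac{m\kappa}{k_B\xi},\qquad \tilde\eta=\frac{\eta}{\xi},\qquad
\xi=\frac{1}{8\pi a_s^2}\sqrt{\frac{\pi mk_BT}{2}},\qquad t=\frac{T}{T_C}-1 .
\end{equation}
We prove that, as $t\downarrow0$ at fixed density, $\tilde\kappa$ and $\tilde\eta$ have finite positive limits and
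\begin{equation}\label{main}
\frac{d\tilde\kappa}{dt}=-A_\kappa\ln\frac1t+O(1),\qquad\qquad
\frac{d\tilde\eta}{dt}\to A_\eta,\quad 0<A_\eta<\infty .
\end{equation}
The amplitude of the singularity is
\begin{align}
A_\kappa&=\frac{25\,\zeta(5/2)^2}{4\,\zeta(3/2)}\;\frac{3\beta-4\zeta(3)}{\beta^2}\approx1.902,\label{Akappa}\\
\beta&=\frac{\pi^3}{3}+\frac{2\pi^2}{3}(1+2\ln2)-\frac{49}{3}\zeta(3)-\frac{32}{3}(J-G)\approx4.198 .\label{betaval}
\end{align}
Here $\zeta$ is the Riemann zeta function, $G$ is Catalan's constant, and
$J=\sum_{n\ge0}(2n)!!/[(2n+1)!!\,(2n+1)^2]\approx1.12269$.

Section \ref{sec:UU} defines the transport coefficients. In Section \ref{sec:op} we perform the angular integrals in the collision operator exactly. In Section \ref{sec:crit} we find the low-energy form of the solutions at $T_C$, and in Section \ref{sec:pert} we perturb away from $T_C$. Section \ref{sec:res} collects the results and Section \ref{sec:conc} concludes. The appendices contain the supporting estimates and the evaluation of $\beta$.

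\section{Uehling-Uhlenbeck Equation\label{sec:UU}}

Let $\bc={\bf p}/\sqrt{2mk_BT}$ and $\ep=c^2$, and write the fugacity as $z=e^{-\alpha}$. With $f^0=(e^{\ep+\alpha}-1)^{-1}$, put
\begin{equation}
g_\alpha(\ep)=\sqrt{f^0(1+f^0)}=\frac1{2\sinh[(\ep+\alpha)/2]} .
\end{equation}
Subscripts $1,\dots,4$ label the colliding particles. For $f=f^0+g_\alpha^2\Psi$, the linearized collision term in the equation for $\Psi$ is $-\gamma_0L\Psi$, where $\gamma_0=8ma_s^2(k_BT)^2/(\pi\hbar^3)$ and
\begin{equation}\label{L}
(L\Psi)_1=\frac1{\pi^2g_1}\int d\bc_2d\bc_3d\bc_4\,\delta^3(\bc_1+\bc_2-\bc_3-\bc_4)\,
\delta(\ep_1+\ep_2-\ep_3-\ep_4)\,g_2g_3g_4\sum_is_i\Psi_i ,
\end{equation}
with $s_1=s_2=1$ and $s_3=s_4=-1$. In the notation of Ref.~\cite{GR}, $L=z\hat C$.

Rotational invariance lets us take $\Psi=\Phi(\ep)Y_l^m$ and regard $L$ as acting on $\Phi$. We define
\begin{equation}
\langle\Phi,\Phi'\rangle_\alpha=\int_0^\infty\!\sqrt\ep\,g_\alpha^2\,\Phi\Phi'\,d\ep,\qquad
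D_\alpha(\Phi)=\langle\Phi,L\Phi\rangle_\alpha,\qquad
\|\Phi\|_\alpha^2=\langle\Phi,(1+\sqrt\ep)\Phi\rangle_\alpha .
\end{equation}
The heat current $c_z(c^2-h_\alpha)$ and the shear stress $c_xc_z$ have radial parts
\begin{equation}
S_\alpha=\sqrt\ep\,(\ep-h_\alpha)\quad(l=1),\qquad S_\alpha=\ep\quad(l=2),\qquad
h_\alpha=\frac{5\,{\rm Li}_{5/2}(z)}{2\,{\rm Li}_{3/2}(z)} .
\end{equation}
For $l=1$, $S_\alpha$ is orthogonal to the zero mode $\sqrt\ep$, which represents momentum. Let $\Phi_\alpha$ solve $L\Phi_\alpha=S_\alpha$. The exact expressions of Refs.~\cite{NG,GR}, before any truncation, are
\begin{equation}\label{F}
\tilde\kappa=\frac{2F_1}{3\sqrt\pi},\qquad\tilde\eta=\frac{4F_2}{15\sqrt\pi},\qquad
F_l(\alpha)=\langle S_\alpha,\Phi_\alpha\rangle_\alpha=\max_\Phi\big[2\langle S_\alpha,\Phi\rangle_\alpha-D_\alpha(\Phi)\big].
\end{equation}
The last equality is the usual variational principle \cite{Ziman}. The bulk viscosity vanishes \cite{GR}.

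In all estimates below, $0\le\alpha\le1$, $\hat\ep=\min(\ep,1)$, and $C$ denotes positive constants independent of $\alpha$. A quadratic form with two arguments means the associated bilinear form.

\section{Collision Operator in Energy Variables\label{sec:op}}

\subsection{Angular Averages}

We symmetrize $D_\alpha$ over the four particles and give the label 1 to the slowest. Then
\[
\ep_1=x,\qquad\ep_3=x+u,\qquad\ep_4=x+v,\qquad\ep_2=x+u+v,\qquad x,u,v>0 .
\]
For independent uniform directions, the vector $\boldsymbol\rho=\bc_1-\bc_3$ has density $(8\pi c_1c_3\rho)^{-1}$ on the shell $c_3-c_1<\rho<c_3+c_1$. The analogous shell for $\bc_4-\bc_2$ contains this one. Hence the angular average of the momentum delta function is $\sqrt x/(8\pi c_1c_2c_3c_4)$, and on the collision manifold $\rho$ is uniformly distributed over its interval. Denoting averages at fixed energies by a bar, we get
\[
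\overline{\bc_1\cdot\bc_3}=\frac x3,\qquad\overline{(\bc_1\cdot\bc_3)^2}=\frac{2x^2}{15}+\frac{x\ep_3}3 .
\]
The same argument applies with $\bc_3$ replaced by $\bc_4$ or $-\bc_2$. The conservation laws give the remaining products: $\bc_3\cdot\bc_4=\bc_1\cdot\bc_2$ and $\bc_2\cdot\bc_3=\bc_1\cdot\bc_4+u$.

Let $p_{ij}$ be the average of the Legendre polynomial $P_l(\bc_i\cdot\bc_j/c_ic_j)$. The values of $(\ep_i\ep_j)^{l/2}p_{ij}$ are
\begin{equation}\label{table}
\begin{array}{c|cccc}
ij&13,\,14&12&34&23\\\hline
l=1&x/3&-x/3&-x/3&x/3+u\\
l=2&\ x^2/5\ &\ x^2/5\ &\ x^2/5-uv/2\ &\ x^2/5+u^2-uv/2
\end{array}
\end{equation}
and $p_{24}$ follows by exchanging $u$ and $v$. The addition theorem now gives
\begin{equation}
D_\alpha(\Phi)=\int d\Omega_\alpha\,Q(\Phi),\qquad d\Omega_\alpha=\sqrt x\,g_1g_2g_3g_4\,dx\,du\,dv,\qquad
Q(\Phi)=\sum_{i,j}s_is_jp_{ij}\Phi_i\Phi_j .
\end{equation}
The matrix $p_{ij}$ is the Gram matrix of four unit vectors, so the triangle and Schwarz inequalities apply to $Q$.

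Write $\Phi=\ep^{l/2}\phi$, $U=u(\phi_2-\phi_3)$ and $V=v(\phi_2-\phi_4)$. Equation (\ref{table}) is equivalent to
\begin{align}
l=1:\quad Q&=\frac x3\sum_{i<j}(\phi_i-\phi_j)^2+u(\phi_2-\phi_3)^2+v(\phi_2-\phi_4)^2,\label{Q1}\\
l=2:\quad Q&=\frac{x^2}5\Big(\sum_is_i\phi_i\Big)^2+\frac{4x^2}5\sum_i\phi_i^2
+2x\big[u\phi_3^2+v\phi_4^2+(u+v)\phi_2^2\big]+3uv\phi_2^2+U^2+V^2-UV .\label{Q2}
\end{align}
All the weights in (\ref{Q1}) are positive. Thus, although the kernel of (\ref{L}) has both signs, the $l=1$ operator generates a random walk in energy.

\subsection{Kernel and Basic Bounds}

Collecting the six pairs $ij$, we find
\begin{equation}\label{Lkernel}
(L\Phi)(a)=\nu(a)\Phi(a)-\frac1{\sqrt a\,g(a)}\int_0^\infty j_l(a,b)g(b)\Phi(b)\,db,\qquad
\nu(a)=\frac1{3\sqrt a\,g(a)}\int_0^\infty\bar\jmath(a,b)g(b)\,db .
\end{equation}
The kernel is symmetric. For $a<b$ and $\Delta=b-a$ it is
\begin{equation}\label{j}
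\begin{split}
j_l(a,b)={}&2\sqrt a\,p_{13}\int_0^\infty g(a+v)g(b+v)\,dv-\sqrt a\,p_{12}\int_0^\Delta g(a+v)g(b-v)\,dv\\
&+2\int_0^a\sqrt x\,g(x)\big[p_{23}\,g(b-u)-p_{34}\,g(b+u)\big]dx,\qquad u=a-x .
\end{split}
\end{equation}
Each $p_{ij}$ is evaluated at $\{\ep_i,\ep_j\}=\{a,b\}$, so $v=\Delta$ in $p_{23}$ and $v=\Delta+u$ in $p_{34}$. The kernel $\bar\jmath\ge|j_l|$ is obtained by replacing each of $p_{13},-p_{12},p_{23},-p_{34}$ by 1.

In Appendix \ref{app:A} we prove that
\begin{gather}
\sum_i\int d\Omega_0\,(\hat\ep_i/\hat x)^{1/4}\,\Phi_i^2\le C\|\Phi\|_0^2,\label{upper}\\
\|\Phi\|_\alpha^2\le C\,D_\alpha(\Phi).\label{lower}
\end{gather}
For $l=1$, (\ref{lower}) holds after a suitable multiple of $\sqrt\ep$ is added to $\Phi$. Since $Q\le4\sum_i\Phi_i^2$, the two bounds for $l=2$ show that $\nu$ is comparable to $1+\sqrt\ep$ at $\alpha=0$. The same is true at each fixed $\alpha>0$, by comparison with classical hard spheres. The Lax-Milgram lemma therefore gives a solution $\Phi_\alpha$ of finite norm for every $\alpha$, including $\alpha=0$. It is unique up to the zero mode, and $0<F_l(0)<\infty$.

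As a check on the normalization, insert $\phi=\ep$ in (\ref{Q1}) and $\phi=1$ in (\ref{Q2}), and let $z\to0$. Equation (\ref{F}) gives the lower bounds $\tilde\kappa\ge75\sqrt2/64$ and $\tilde\eta\ge5\sqrt2/16$. These are the classical first Sonine values.

\section{Solution at the Critical Temperature\label{sec:crit}}

\subsection{Mellin Functions}

In this section $\alpha=0$, so $g\simeq1/\ep$ at low energy. A star will denote quantities in which $g$ is replaced by $1/\ep$. The operator $L^*$ commutes with dilations, and $L^*\ep^q=W_l(q)\ep^q$ with
\begin{equation}
W_l(q)=\nu^*-\int_0^1j_l^*(r,1)\,\big(r^q+r^{1/2-q}\big)\frac{dr}r,\qquad-\tfrac12<{\rm Re}\,q<1 .
\end{equation}
The case $l=0$ was treated in Ref.~\cite{EV}. We need the zeros of $W_1$ and $W_2$, including any complex ones.

From (\ref{table}) and (\ref{j}), with $u=a-x$,
\begin{align}
\sqrt{ab}\,j_1^*&=\frac43\,\frac{a^{3/2}b\ln(b/a)}{b^2-a^2}+\int_0^a\frac{\frac43xb+2u(b+u)}{b^2-u^2}\,\frac{dx}{\sqrt x},\\
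ab\,j_2^*&=\frac45\,\frac{a^{7/2}\ln(b/a)}{b^2-a^2}+\int_0^a\frac{\frac45x^2u+u^2(b+2a+u)}{b^2-u^2}\,\frac{dx}{\sqrt x}.
\end{align}
Each term in the second line is at most $a$ times the corresponding term in the first. Thus
\begin{equation}\label{compare}
0<j_2^*\le\sqrt{a/b}\;j_1^* .
\end{equation}
Momentum conservation gives $W_1(1/2)=0$, so $\nu^*=\int_0^1j_1^*(r,1)(1+\sqrt r)\,dr/r$.

For $0\le{\rm Re}\,q\le1/2$ we have ${\rm Re}(r^q+r^{1/2-q})\le1+\sqrt r$. The inequality is strict for almost every $r$ unless $q=0$ or $q=1/2$. These two points are therefore the only zeros of $W_1$ in the strip. By (\ref{compare}), $W_2$ has none there. The zero at $1/2$ is simple, because
\begin{equation}\label{beta}
\beta\equiv-W_1'(1/2)=\int_0^1j_1^*(r,1)\,(1-\sqrt r)\ln\frac1r\,\frac{dr}r>0 .
\end{equation}
Appendix \ref{app:C} shows that this integral equals (\ref{betaval}).

By the Riemann-Lebesgue lemma, $W_l\to\nu^*$ as $|{\rm Im}\,q|\to\infty$, uniformly in closed substrips. We can therefore fix $q_0\in(1/2,5/8)$ so that, in $1/4\le{\rm Re}\,q\le q_0$, the only zero of either function is that of $W_1$ at $1/2$.

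\subsection{Low-Energy Form of the Solution}

Let $H_q=L^2(\ep^{-2q}d\ep/\ep)$. Define the symmetric kernel $k(a,b)=(a/b)^{3/8}(b-a)^{-1/2}$ for $a<b$, and the operator
\[
(M\Phi)(a)=\sqrt a\int_0^\infty k(a,b)\Phi(b)\frac{db}b .
\]
For $-3/8<q<7/8$, the operator $\ep^{-q}M\ep^q$ is a convolution in $\ln\ep$ with a kernel in $L^1\cap L^{4/3}$. In particular, $M$ is bounded on $H_q$. Appendix \ref{app:B} shows that
\begin{gather}
\bar\jmath^{\,*}\le Ck,\qquad\bar\jmath\le Ce^{-|a-b|/3}k,\label{K1}\\
|(L-L^*)\Phi|\le C\big[\ep^\gamma|\Phi|+\ep^\gamma M|\Phi|+M(\ep^\gamma|\Phi|)\big]
\qquad(\ep\le1,\ 0\le\gamma\le\tfrac12).\label{K2}
\end{gather}

Let $\chi$ be the indicator of $(0,1)$ and put $\psi=\chi\Phi_0$. Since $\|\Phi_0\|_0$ is finite, $\psi\in H_{1/4}$ and $(1-\chi)\ep g\Phi_0\in H_{3/4}$. For $\ep<1$,
\[
L^*\psi=S_0+(L^*-L)\psi-L(\Phi_0-\psi).
\]
On this interval the last two terms belong to $H_{3/4}$, by (\ref{K2}) with $\gamma=1/2$ and by (\ref{K1}). On $\ep>1$, $L^*\psi$ belongs to $H_{1/4}$ and hence to $H_{3/4}$. Therefore
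\[
L^*\psi=-\delta_{l1}h_0\sqrt\ep\,\chi+\omega,\qquad\omega\in H_{1/4}\cap H_{3/4}.
\]
The Mellin transform $\tilde\psi(q)=\int\psi\,\ep^{-q-1}d\ep$ is then
\begin{equation}
\tilde\psi(q)=\frac1{W_l(q)}\left[\frac{\delta_{l1}h_0}{q-1/2}+\tilde\omega(q)\right],\qquad{\rm Re}\,q=\tfrac14 .
\end{equation}

The right side continues to ${\rm Re}\,q=q_0$. For $l=2$ it has no pole. For $l=1$ it has a double pole at $q=1/2$, with leading coefficient $-h_0/\beta$. After the principal part is removed, the function is analytic and uniformly square integrable on vertical lines, so the Paley-Wiener theorem applies. The transform of $\chi\sqrt\ep\ln\ep$ is $-(q-1/2)^{-2}$, and the simple pole contributes a multiple of the zero mode, which we discard. We obtain
\begin{equation}\label{Phi0}
\Phi_0=\lambda\sqrt\ep\,\ln\ep+X\quad(l=1),\qquad\Phi_0=X\quad(l=2),\qquad\lambda=\frac{h_0}\beta,
\end{equation}
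where in each case $\chi X\in H_{q_0}$.

Appendix \ref{app:B} turns this into pointwise bounds. There is a $\delta\in(0,1/16)$ such that, for all $0<a<b$,
\begin{equation}\label{X}
|X(b)|\le Cb^{1/2+\delta}e^{3b/8},\qquad
|X(b)-X(a)|\le C\Big(\frac{b-a}b\Big)^{2\delta}b^{1/2+\delta}e^{3b/8}.
\end{equation}

\section{Perturbation Away from the Critical Temperature\label{sec:pert}}

\subsection{Bounds on a Single Collision}

By symmetry we may take $v\le u$. Put $y=\ep_4$ and $E=\ep_2$, so that $x<y<E$ and $\ep_3\ge E/2$. Define $\Gamma_i$ by $Q(\Phi,\Phi')=\sum_i\Gamma_i(\Phi)\Phi_i'$. For $0\le\sigma\le\delta$, let
\[
\Lambda_\sigma=(y/E)^{4\delta}E\,\hat E^{2\sigma}e^{4E/5}.
\]
We claim that
\begin{equation}\label{single}
Q(\Phi)\le C\Lambda_\sigma,\qquad\Gamma_i(\Phi)^2\le C(\hat\ep_i/\hat y)^{1/4}\Lambda_\sigma ,
\end{equation}
with $\sigma=\delta$ for $\Phi=X$ and $\sigma=0$ for $\Phi=\sqrt\ep\ln\ep$. Since $\Gamma_i^2\le Q$, only $Q$ and $\Gamma_1$ need to be checked.

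For $X$, the triangle inequality gives
\[
\sqrt Q\le|X_1|+|X_4|+|X_2-X_3|+|X_3|\sqrt{2(1-p_{23})}.
\]
Here $\ep_2-\ep_3\le y$, and $1-p_{23}\le Cy/E$ because $|\bc_2-\bc_3|\le2\sqrt y$. Also $|p_{1j}|\le\sqrt{x/\ep_j}$, so $|\Gamma_1|\le C\sqrt x\,E^\delta e^{3E/8}$. Thus (\ref{single}) follows from (\ref{X}). For the logarithm, (\ref{Q1}) gives $Q\le C\sqrt{yE}$ and $\Gamma_1^2\le x\ln^2(E/x)\le C\sqrt{xE}$, which proves the claim.

It follows that $\Phi_0$ satisfies (\ref{single}) with
\[
\sigma=0\quad(l=1),\qquad\sigma=\delta\quad(l=2).
\]
For every $\alpha$ we have $g_2g_3g_4\le C(1+E)^3e^{-E}/(yE^2)$. Hence, for any $0\le\sigma\le\delta$,
\begin{equation}\label{master}
g_2g_3g_4\Lambda_\sigma\le Cy^{4\delta-1}E^{2\sigma-4\delta-1}e^{-E/6},\qquad
\int g_2g_3g_4\Lambda_\sigma\,dE\le Cy^{2\sigma-1}e^{-y/6}.
\end{equation}

\subsection{Change of the Solution}

Let $R=\Phi_\alpha-\Phi_0$, with the zero mode in $\Phi_\alpha$ chosen so that (\ref{lower}) holds for $R$. The ratio $w=g_\alpha/g_0$ satisfies
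\begin{equation}\label{w}
\|wR\|_0=\|R\|_\alpha,\qquad0\le1-w(\ep)\le\frac\alpha2\coth\frac{\ep+\alpha}2\le\frac{C\alpha}{\hat\ep+\alpha}.
\end{equation}
The error terms below are controlled by
\[
N=\sum_i\int d\Omega_0\,\frac\alpha{\hat x+\alpha}\,|\Gamma_i(\Phi_0)|\,w_i|R_i| .
\]
Write $\hat\ep_i/\hat y=(\hat x/\hat y)(\hat\ep_i/\hat x)$ in (\ref{single}). The Schwarz inequality, (\ref{upper}) applied to $wR$, and (\ref{master}) give
\begin{equation}\label{N}
N^2\le C\|R\|_\alpha^2\int_0^\infty dy\,y^{2\sigma-1}e^{-y/6}
\int_0^y\frac{dx}{\sqrt x}\Big(\frac\alpha{\hat x+\alpha}\Big)^2\Big(\frac{\hat x}{\hat y}\Big)^{1/4}
\le C\alpha^{1/2+2\sigma}\|R\|_\alpha^2 .
\end{equation}
The last step holds because the inner integral is at most $C\min(y^{1/2},\alpha^{3/4}y^{-1/4})$ for $y\le1$ and $C\alpha^{3/4}y^{1/2}$ for $y>1$.

Now test the equation for $\Phi_\alpha$ with $R$, and the equation for $\Phi_0$ with $wR$. Subtraction gives
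\[
D_\alpha(R)=\langle wS_\alpha-S_0,wR\rangle_0+\sum_i\int d\Omega_0\,\Gamma_i(\Phi_0)\,w_iR_i\Big(1-\prod_{j\ne i}w_j\Big).
\]
The sum is at most $CN$. By (\ref{w}) and $h_\alpha-h_0=O(\sqrt\alpha)$, the norm $\|wS_\alpha-S_0\|_0$ is $O(\alpha^{1/4})$ for $l=1$ and $O(\alpha^{3/4})$ for $l=2$. With (\ref{lower}) we conclude that
\begin{equation}\label{R}
\|R\|_\alpha^2+D_\alpha(R)+N\le C\alpha^{1/2+2\sigma}.
\end{equation}
In particular, $F_l(\alpha)=\langle S_\alpha,\Phi_0+R\rangle_\alpha\to F_l(0)$ as $\alpha\to0$.

For $\alpha>0$ the forms in (\ref{F}) are differentiable in norm on a fixed Hilbert space, taken modulo $\sqrt\ep$ when $l=1$. Stationarity of the maximum gives
\begin{equation}\label{HF}
F_l'(\alpha)=2\int_0^\infty\!\sqrt\ep\;\partial_\alpha(g_\alpha^2S_\alpha)\,\Phi_\alpha\,d\ep+B_\alpha(\Phi_\alpha),\qquad
B_\alpha(\Phi)=\int d\Omega_\alpha\,Q(\Phi)\sum_i\frac12\coth\frac{\ep_i+\alpha}2 .
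\end{equation}
We call these the source term and the collision term.

\subsection{Calculation of the Source Term}

We use $|\partial_\alpha g_\alpha^2|\le Cg_\alpha^2/(\hat\ep+\alpha)$ and $\partial_\alpha h_\alpha=O(\alpha^{-1/2})$. By the Schwarz inequality, $R$ contributes at most $C\alpha^{-3/4}\|R\|_\alpha$ for $l=1$ and $C\alpha^{-1/4}\|R\|_\alpha$ for $l=2$. By (\ref{X}), $X$ contributes $O(\alpha^{-1/2})$ for $l=1$ and $O(1)$ for $l=2$. The whole source term is therefore $O(1)$ for $l=2$.

For $l=1$ only the logarithm in (\ref{Phi0}) remains. Since $\partial_\alpha g_\alpha^2=-2(\ep+\alpha)^{-3}+O(1)$ for $\ep\le1$, the source term is
\begin{equation}\label{source}
4h_0\lambda\int_0^1\frac{\ep^{3/2}\ln\ep}{(\ep+\alpha)^3}\,d\ep+O(\alpha^{-1/2})
=-\frac{3\pi}2h_0\lambda\,\frac{\ln(1/\alpha)}{\sqrt\alpha}+O(\alpha^{-1/2}).
\end{equation}
Here we used $\int_0^\infty s^{3/2}(1+s)^{-3}ds=3\pi/8$.

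\subsection{Calculation of the Collision Term}

We have $B_\alpha(R)\le CD_\alpha(R)/\alpha$ and $|B_\alpha(\Phi_0,R)|\le CN/\alpha$. By (\ref{master}), the terms $i\ne1$ in $B_\alpha(\Phi_0)$ are at most $C\int y^{2\sigma-1/2}e^{-y/6}(\hat y+\alpha)^{-1}dy$. All three quantities are $O(\alpha^{2\sigma-1/2})$, so
\begin{equation}\label{B}
B_\alpha(\Phi_\alpha)=\int_0^\infty\!\sqrt x\,|g_\alpha'(x)|\,Y_\alpha(x)\,dx+O(\alpha^{2\sigma-1/2}),\qquad
Y_\alpha(x)=\iint g_2g_3g_4\,Q(\Phi_0)\,du\,dv .
\end{equation}
With $x=\alpha s$, the measure $\sqrt{\alpha x}\,|g_\alpha'(x)|\,dx$ tends to $\sqrt s\,(1+s)^{-2}ds$ and is dominated by a multiple of it. The limit has total mass $\pi/2$.

For $l=2$, the first bound in (\ref{master}) is integrable over $y<E$, and $\Phi_0$ is continuous and vanishes at zero. Dominated convergence gives
\begin{equation}\label{F2}
\sqrt\alpha\,F_2'(\alpha)\to\frac\pi2Y,\qquad
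Y=\iint g_0(u)g_0(v)g_0(u+v)\big[3uv\,\phi_2^2+U^2+V^2-UV\big]_{x=0}\,du\,dv,
\end{equation}
where $\phi=\Phi_0/\ep$. The constant $Y$ is finite by (\ref{master}). It is positive because $\Phi_0\ne0$.

For $l=1$, the Schwarz inequality gives $Q(\Phi_0)-\lambda^2Q(\sqrt\ep\ln\ep)=O(\Lambda_{\delta/2})$. This difference contributes $O(1)$ to $Y_\alpha$, so we need only insert $\phi=\ln\ep$ in (\ref{Q1}). Put $\bar x=x+\alpha$, $u=\theta r$ and $v=(1-\theta)r$, and take $\alpha<1/2$. For $x>1/2$, $Y_\alpha(x)=O(1)$ by (\ref{master}). For $x\le1/2$, the region $r>1$ contributes $O(1)$ for the same reason. So does the region $r<\bar x$, where $Q\le C\bar x$ and $g_i\le1/\bar x$.

In the remaining region $\bar x<r<1$ we have $g_i=[1+O(r)]/(\ep_i+\alpha)$. We list the contributions per unit $dr/r$. The first term of (\ref{Q1}) gives at most $C(x/r)\ln^2(2r/x)\ln(2r/\bar x)=O(\sqrt{\bar x/r})$. The other two give, up to the factor $1+O(r)$,
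\[
2\int_0^1\frac{\theta\,\ln^2[(r+x)/(\theta r+x)]\;d\theta}{(\theta+\bar x/r)(1-\theta+\bar x/r)(1+\bar x/r)}
=2\int_0^1\frac{\ln^2\theta}{1-\theta}\,d\theta+O(\sqrt{\bar x/r})=4\zeta(3)+O(\sqrt{\bar x/r}).
\]
The error estimate holds because the first integrand is smaller than the second by a relative amount of at most $\min\{1,C\bar x/[r\theta(1-\theta)]\}$.

Integration over $r$ gives $Y_\alpha(x)=4\zeta(3)\lambda^2\ln(1/\bar x)+O(1)$ for $x\le1/2$. By (\ref{B}),
\begin{equation}\label{coll}
B_\alpha(\Phi_\alpha)=2\pi\zeta(3)\lambda^2\,\frac{\ln(1/\alpha)}{\sqrt\alpha}+O(\alpha^{-1/2}).
\end{equation}
This has the same order as (\ref{source}) and the opposite sign. Their sum is
\begin{equation}\label{F1}
F_1'(\alpha)=-\frac{\pi h_0^2}{2\beta^2}\,\big[3\beta-4\zeta(3)\big]\frac{\ln(1/\alpha)}{\sqrt\alpha}+O(\alpha^{-1/2}).
\end{equation}

\section{Transport Coefficients near the Critical Temperature\label{sec:res}}

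At fixed density, ${\rm Li}_{3/2}(e^{-\alpha})=\zeta(3/2)(1+t)^{-3/2}$. Since ${\rm Li}_{1/2}(e^{-\alpha})=\sqrt{\pi/\alpha}+O(1)$,
\[
\frac{d\alpha}{dt}=\frac{3\zeta(3/2)}{2\sqrt\pi}\sqrt\alpha\,[1+O(t)],\qquad\ln\frac1\alpha=2\ln\frac1t+O(1).
\]
Combining these relations with (\ref{F}), (\ref{F2}) and (\ref{F1}) proves (\ref{main}), with $A_\kappa$ given by (\ref{Akappa}) and $A_\eta=\zeta(3/2)Y/5$. The sign of $A_\kappa$ does not depend on any delicate cancellation: Appendix \ref{app:C} writes $\beta$ as three positive terms, and the first alone exceeds $4\zeta(3)/3$.

Integration from $t=0$ gives
\begin{equation}
\tilde\kappa(t)=\tilde\kappa(0)-A_\kappa\,t\ln\frac1t+O(t),\qquad
\tilde\eta(t)=\tilde\eta(0)+A_\eta\,t+o(t).
\end{equation}

The factor $\xi\propto\sqrt T$ is smooth, so $d\kappa/dT\to-\infty$ at $T_C$. Thus $\kappa$ is strictly decreasing on an interval above $T_C$. On the other hand, $\kappa\to\infty$ as $T\to\infty$, by the variational bound at the end of Section \ref{sec:op}. It follows that $\kappa$ attains its minimum at a temperature strictly above $T_C$.

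No Sonine approximation of fixed order reproduces the singularity. Such an approximation restricts (\ref{F}) to polynomials $\phi$ of bounded degree, and for $l=1$ we may take $\phi(0)=0$. By (\ref{lower}), the coefficients of the maximizer stay bounded as $\alpha\to0$, so it satisfies (\ref{X}) uniformly. Equation (\ref{HF}) holds for the restricted problem, and the estimates that follow it apply with $\lambda=0$ and $R=0$. They give $F_1'=O(\alpha^{-1/2})$, which is a bounded slope in $t$.

\section{Conclusion\label{sec:conc}}

We have shown that the thermal conductivity of the boson U-U equation reaches a finite value at $T_C$ with a $t\ln(1/t)$ singularity, and we have found its amplitude exactly. The shear viscosity reaches its finite value linearly.

The derivation suggests a physical picture for the rise seen in Ref.~\cite{GR}. By (\ref{Q1}), momentum given to slow bosons performs a random walk in energy. At $T_C$ this walk is scale invariant at low energy, and $\ln\ep$ drifts upward at the constant rate $\beta\gamma_0$. A current carried at energy $\ep\ll1$ therefore survives for a time of about $\ln(1/\ep)/(\beta\gamma_0)$. Cooling populates these long-lived states, which gives the term $3\beta$ in (\ref{Akappa}). The added slow particles also scatter the others, which gives the smaller term $-4\zeta(3)$. Shear stress is not conserved in collisions among slow particles, so the viscosity has no such logarithm.

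These results concern the U-U equation. For a real gas that equation is expected to fail in the fluctuation region $t\lesssim n^{1/3}a_s$, where $n$ is the density, so the law applies for $n^{1/3}a_s\ll t\ll1$. We have characterized $\tilde\kappa(0)$, $\tilde\eta(0)$ and $A_\eta$ through $\Phi_0$, but have not evaluated them numerically.

\appendix

\section{Bounds on the Collision Form\label{app:A}}

\emph{Proof of (\ref{upper}).} Restore the symmetry among the particles, so that $x=\min_i\ep_i$. We must show that
\[
\frac1{\sqrt{\ep_1}\,g_1}\iint\sqrt x\,(\hat\ep_1/\hat x)^{1/4}g_2g_3g_4\,d\ep_2\,d\ep_3\le C(1+\sqrt{\ep_1}).
\]
We may assume $\ep_3\le(\ep_1+\ep_2)/2\le\ep_4$. For $\ep_1\le1$, use $g_i\le1/\ep_i$ and $1/g_1\le C\ep_1$, and scale $\ep_1$ to 1. The left side is at most
\[
C\iint_{\ep_3<1+\ep_2}\frac{(\hat\ep_2\hat\ep_3)^{1/8}}{\ep_2\ep_3(1+\ep_2)}\,d\ep_2\,d\ep_3<\infty .
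\]
For $\ep_1>1$, use $g_2g_3g_4/g_1\le Ce^{-\ep_2}/(\hat\ep_2\hat\ep_3)$ and $\sqrt x\,\hat x^{-1/4}\le(1+\ep_2)^{1/2}(\hat\ep_2\hat\ep_3)^{1/8}$. The left side is then at most $C\sqrt{\ep_1}$.

\emph{Proof of (\ref{lower}) for $l=2$.} Since $U^2+V^2-UV\ge0$, we may drop terms from (\ref{Q2}). Keep $\frac45\Phi_1^2$ in the region $x\le1$, $u,v\le x+\alpha$. There $\iint g_2g_3g_4\,du\,dv\ge g_1/C$, which controls the part of the norm with $\ep\le1$. Keep $3uv\phi_2^2$ in the region $\ep_2\ge1$, $x\le1/2$. There $g_1g_3g_4\ge g_2/C$ and, at fixed $\ep_2$, $\iint\sqrt x\,uv\,dx\,du\ge\ep_2^3/C$. This controls the rest.

\emph{Proof of (\ref{lower}) for $l=1$.} By (\ref{Q1}),
\[
D_\alpha=\iint_{a<b}K(a,b)\,[\phi(a)-\phi(b)]^2da\,db,\qquad K=\sqrt{ab}\,g(a)g(b)j_1(a,b),
\]
and all four terms of (\ref{j}) are positive. Write $\bar a=a+\alpha$ and fix a large $E_0\ge6$. The $p_{13}$ and $p_{23}$ terms give, respectively,
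\[
K\ge\frac{a^{3/2}}{C\,\bar a\,\bar b^2}\quad(a<b\le E_0),\qquad K\ge\frac{ae^{-b}}C\quad(1\le a<b).
\]
The weight of $\phi^2$ in the norm is comparable to $\mu(a)=a^{3/2}/\bar a^2$ on $(0,E_0)$ and to $a^2e^{-a}$ on $(1,\infty)$. Add a constant to $\phi$ so that its mean on $[1,E_0]$ vanishes. Then $\int_1^{E_0}\phi^2\le CD_\alpha$.

For $a<1$, let $\phi_{\rm av}(a)$ be the mean of $\phi(b)$ over $2\bar a<\bar b<3\bar a$. The first bound on $K$ gives $\int_0^1\mu(\phi-\phi_{\rm av})^2\le CD_\alpha$. Since $a/\bar a\le b/\bar b$, Jensen's inequality gives
\[
\int_0^1\mu\,\phi_{\rm av}^2\le\int_0^5db\,\phi(b)^2\Big(\frac b{\bar b}\Big)^{3/2}\int_{\bar b/3}^{\bar b/2}\frac{d\bar a}{\bar a^{3/2}}
=2(\sqrt3-\sqrt2)\int_0^5\mu\,\phi^2 .
\]
The constant is less than 1, so the triangle inequality yields $\int_0^1\mu\phi^2\le CD_\alpha$.

For $b>E_0$, let $\phi_{\rm av}(b)$ be the mean of $\phi$ over $(b/3,b/2)$. The second bound on $K$ gives $\int_{E_0}^\infty b^2e^{-b}(\phi-\phi_{\rm av})^2\le CD_\alpha$. Jensen's inequality gives
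\[
\int_{E_0}^\infty b^2e^{-b}\phi_{\rm av}^2\le C'e^{-E_0/3}\int_1^\infty a^2e^{-a}\phi^2,
\]
with $C'$ independent of $E_0$. For large $E_0$ the factor is less than 1, and the same argument completes the proof.

\section{Estimates at the Critical Temperature\label{app:B}}

\emph{Kernel bounds.} For $a<b$, direct integration gives
\[
\bar\jmath^{\,*}=2\sqrt a\,\Big(\frac1\Delta+\frac1{a+b}\Big)\ln\frac ba+\frac4{\sqrt\Delta}\arcsin\sqrt{\frac ab}
+\frac4{\sqrt{a+b}}\,{\rm arsinh}\sqrt{\frac ab}\le Ck .
\]
We have $g(\ep)\le Ce^{-\ep/3}/\ep$, and in each term of (\ref{j}) the two arguments of $g$ sum to at least $\Delta$. This proves (\ref{K1}).

Next, $|\ep g(\ep)-1|\le C\ep^\gamma$ for $0\le\gamma\le1/2$. In the last three terms of (\ref{j}) the arguments of $g$ are at most $2b$. In the first term we use $\sqrt a\int_0^\infty(b+v)^{\gamma-1}(a+v)^{-1}dv\le Cb^\gamma k$. Therefore $|j_l-j_l^*|+|\bar\jmath-\bar\jmath^{\,*}|\le C\max(a,b)^\gamma k$. Inserting this in (\ref{Lkernel}) proves (\ref{K2}).

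Finally, substitute $v=\theta\Delta$ in the second integral of (\ref{j}) and $x=\theta a$ in the third. Every argument of $g$ becomes a combination of $a$, $\Delta$ and $v$ with nonnegative coefficients. Every $p_{ij}$ is a sum of bounded monomials in $a$, $b$ and $\Delta$. Since $|g'/g|\le1/\ep+1/2$, the operators $a\partial_a$ and $\Delta\partial_\Delta$ multiply each integrand by at most $C(1+b)$. For either order of $a$ and $b$, and at fixed $b$, it follows that
\begin{equation}\label{K3}
|\partial_aj_l|+|\partial_a\bar\jmath|\le C(1+a)(1+b)\Big(\frac1a+\frac1{|a-b|}\Big)k .
\end{equation}

\emph{Size of $X$.} For $l=1$, $L^*(\sqrt\ep\ln\ep)=-\beta\sqrt\ep$, so the terms of order $\sqrt\ep$ cancel in $LX=S_0-\lambda L(\sqrt\ep\ln\ep)$. Using (\ref{K2}) with $\gamma=1/4$, and (\ref{K1}), we get
\[
|LX|\le C\ep^{5/8}\quad(\ep\le1),\qquad g|LX|\le Ce^{-\ep/4}\quad(\ep\ge1).
\]
These bounds also hold for $l=2$, where $LX=\ep$.

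The function $Z=\ep^{1-q_0}g|X|$ belongs to $L^2(d\ep/\ep)$. Since $\nu\ge1/C$, it satisfies $Z\le Z_0+C\ep^{-q_0}M(\ep^{q_0}Z)$ with $Z_0\in L^4\cap L^\infty$. The convolution kernel is in $L^{4/3}$, so Young's inequality gives first $Z\in L^4$ and then $Z\in L^\infty$.

At high energy we follow Grad \cite{Grad} and use the growth of $\nu$. The function $P=g|X|$ is bounded on $[1,\infty)$, and for $a\ge2$ it satisfies
\[
P(a)\le Ce^{-a/4}+\frac Ca\int_1^\infty\frac{e^{-|a-b|/3}}{\sqrt{|a-b|}}\,P(b)\,db .
\]
Multiply by $\min(e^{a/4},n)$, whose values at $a$ and $b$ have ratio at most $e^{|a-b|/4}$. For large $a$, the integral term is at most half the supremum of the weighted function. That supremum is therefore bounded independently of $n$. Letting $n\to\infty$ and using the bound on $Z$, we get
\begin{equation}\label{sup}
|X(\ep)|\le C\ep^{q_0}e^{\ep/4}.
\end{equation}

\emph{Continuity of $X$.} By (\ref{Lkernel}), $\Phi_0=3(agS_0+I)/\bar I$, where
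\[
I(a)=\sqrt a\int j_l\,g\,\Phi_0\,db,\qquad\bar I(a)=\sqrt a\int\bar\jmath\,g\,db=3ag\nu\ge e^{-a/2}/C .
\]
By (\ref{sup}), the function $(1+b)\,b\,g(b)(1+|\Phi_0(b)|)$ is bounded, and so are $I$ and $\bar I$. For $a<a'\le2a$, use (\ref{K1}) where $|b-a|<2(a'-a)$ and (\ref{K3}) elsewhere. The increments of $I$ and $\bar I$ between $a$ and $a'$ are then at most $C(1+a)(a'/a-1)^{1/2}$. Hence
\[
|X(a')-X(a)|\le Ce^{2a'}(1-a/a')^{1/2}.
\]
Take the geometric mean of this bound and the one implied by (\ref{sup}), with weights $4\delta$ and $1-4\delta$. For small $\delta$ this gives (\ref{X}). When $a'>2a$, (\ref{sup}) alone suffices.

\section{Calculation of $\beta$\label{app:C}}

Performing the integrals in (\ref{j}) gives
\begin{equation}\label{jexp}
\rho\,j_1^*(\rho^2,1)=\frac83\,\frac{\rho^3\ln(1/\rho)}{1-\rho^4}
+\frac43\left[\frac{(2+\rho^2)\arcsin\rho}{\sqrt{1-\rho^2}}-2\rho\right]
+\frac43\left[\sqrt{1+\rho^2}\,{\rm arsinh}\,\rho-\rho\right].
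\end{equation}
The three terms are positive. They come from $p_{13}$ and $p_{12}$ together, from $p_{23}$, and from $p_{34}$. As a check, (\ref{jexp}) and $W_1(1/2)=0$ give $\nu^*=7\pi^2/6+8G\approx18.842$. This agrees with the collision frequency $4\times4.71057$, in units of $\gamma_0$, found in the isotropic sector in Ref.~\cite{EV}.

Equation (\ref{beta}) becomes
\[
\beta=4\int_0^1\rho\,j_1^*(\rho^2,1)\,(\rho^{-2}-\rho^{-1})\ln\frac1\rho\,d\rho=\beta_1+\beta_2+\beta_3,
\]
with one contribution for each term of (\ref{jexp}). Expanding the first denominator gives
\[
\beta_1=\frac{64}3\sum_{n\ge0}\left[\frac1{(4n+2)^3}-\frac1{(4n+3)^3}\right]=\frac{\pi^3}3-7\zeta(3)\approx1.921 .
\]
This already exceeds $4\zeta(3)/3\approx1.603$.

For the other two contributions we use the standard integrals
\[
\tau\equiv\frac12\int_0^{\pi/2}\theta^2\cot\theta\,d\theta=\int_0^1\frac{\rho\ln(1/\rho)\,{\rm artanh}\,\rho}{1-\rho^2}\,d\rho
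=\frac{\pi^2}8\ln2-\frac7{16}\zeta(3).
\]
With $\rho=\sin\theta$,
\[
\beta_2=\frac{16}3\int_0^{\pi/2}\big[(2+\sin^2\theta)\theta-\sin2\theta\big](\csc^2\theta-\csc\theta)\ln\csc\theta\,d\theta .
\]
Integrate the $\csc^2\theta$ part by parts, using the primitive $2-2\theta\cot\theta+\theta^2/2$. The result is $\pi^2/4-2+\tau$. In the $\csc\theta$ part, the integrals of $\theta\csc\theta$, $\theta\sin\theta$ and $\cos\theta$ against $\ln\csc\theta$ are $J$, $2-2G$ and $1$. The first of these follows from the Taylor series of $\arcsin\rho/\sqrt{1-\rho^2}$. Thus
\[
\beta_2=\frac{16}3\Big[\frac{\pi^2}4-2+\tau-2J+2G\Big]\approx2.044 .
\]

For $\beta_3$ we return to the $p_{34}$ term of (\ref{j}):
\[
\beta_3=\frac23\int_0^1\frac{dr}{r^{3/2}}(1-\sqrt r)\ln\frac1r\int_0^r\frac{\sqrt x\,dx}{1+r-x}
=\frac23\int_1^\infty\!\!\int_1^\infty\frac{\ln(b/a)\,da\,db}{a^{3/2}\,b\,(a+b-1)} .
\]
The second form follows by setting $a=r/x$ and $b=1/x$, and exchanging $a$ and $b$ in one of the two terms. The $b$ integral equals $[{\rm Li}_2(1-1/a)-\frac12\ln^2a]/(a-1)$. Set $a=\rho^{-2}$ and integrate the dilogarithm by parts. This gives
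\[
\beta_3=\frac43\int_0^1\frac{\rho^2\,[{\rm Li}_2(1-\rho^2)-2\ln^2\rho]}{1-\rho^2}\,d\rho
=\frac43\Big[4\tau-\frac72\zeta(3)-\frac{\pi^2}2+8\Big]\approx0.233 .
\]
The sum $\beta_1+\beta_2+\beta_3$ is (\ref{betaval}).

\end{document}
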